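\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pp}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[One-component data assimilation]{Data assimilation for the 2D Navier--Stokes equations from one velocity component: the sharp periodic nudging threshold and algebraic no-slip bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nudging algorithm of Farhat, Lunasin and Titi, which recovers a two-dimensional Navier--Stokes flow from coarse observations of one velocity component. Let $G$ be the Grashof number. In the periodic case we find the exact order of the nudging parameter. A parameter of order $G^2$ suffices for both standard types of interpolant, and below this order the algorithm can fail, however fine the observations are. In the no-slip case we lower the sufficient order from $G^6$ to $G^4$, and for nodal-type data we replace conditions exponential in $G^4$ by algebraic ones. We also show that $O(G^2)$ cell averages of one component suffice in the no-slip case, the order known for two components, and that $O(G^{6/5}\log^{4/5}G)$ cell averages or Fourier modes suffice in the periodic case.
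\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Continuous data assimilation reconstructs the state of an evolving system, whose initial value is unknown, from a model and a stream of coarse observations. Azouani, Olson and Titi \cite{AOT} proposed to run a second copy of the model, driven by a feedback that penalizes its disagreement with the observations. Their test case was the two-dimensional Navier--Stokes system
\begin{equation}\label{NSE}
\pp_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0,
\end{equation}
with a time-independent force and periodic or no-slip boundary conditions. Let $\lambda_1$ be the first Stokes eigenvalue and let $G=\norm{f}_{L^2}/(\nu^2\lambda_1)$ be the Grashof number. The feedback has a strength $\mu$ and a spatial resolution $h$, tied by a condition $\mu c_0^2h^2\le\nu$. When both components of $u$ are observed, it is shown in \cite{AOT} that the copy converges to $u$ once $\mu/(\nu\lambda_1)$ is of order $G\log G$ in the periodic case, or $G^2$ in the no-slip case.

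Often only some of the state variables can be measured. Following work on B\'enard convection \cite{FJT}, Farhat, Lunasin and Titi \cite{FLT} introduced the algorithm
\begin{equation}\label{DA}
\begin{gathered}
\pp_tU-\nu\Delta U+(U\cdot\nabla)U+\nabla P=f-\mu\,I_h(U_2-u_2)\,\e_2,\\
\nabla\cdot U=0,\qquad U(0)=U_0,
\end{gathered}
\end{equation}
which uses only the second component of $u$. Here $\e_2=(0,1)$, and $I_h$ is a linear interpolant of one of two kinds. It is of \emph{type I} if
\begin{equation}\label{typeI}
\norm{\varphi-I_h\varphi}_{L^2}\le c_0h\norm{\nabla\varphi}_{L^2},
\end{equation}
and of \emph{type II} if
\begin{equation}\label{typeII}
\norm{\varphi-I_h\varphi}_{L^2}^2\le\tfrac12c_0^2h^2\norm{\nabla\varphi}_{L^2}^2+\tfrac14c_0^4h^4\norm{\Delta\varphi}_{L^2}^2 .
\end{equation}
These are required for $\varphi$ in $H^1$ and $H^2$ respectively, with zero trace or periodic with zero mean. Low Fourier modes and volume elements are of type I, and nodal values give interpolants of type II. Recently Gantumur \cite{Gan} extended the periodic type I theory of \eqref{DA} to spatially varying directions of observation, by means of the logarithmic estimates of \cite{FLT} and a compactness argument. We know of no later improvement of the conditions in \cite{FLT}, and of no lower bound showing what the loss of a component costs.

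In this paper we improve all four convergence results of \cite{FLT} and show that the new periodic condition is optimal. The table lists sufficient orders of $\mu/(\nu\lambda_1)$ and $1/(\lambda_1h^2)$ for large $G$. In \cite{FLT} the two orders coincide.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll|c|ccc}
boundary & observations & \cite{FLT} & $\mu$ & $h^{-2}$ & Theorem\\ \hline
no-slip & type I & $G^6$ & $G^4$ & $G^4$ & \ref{thm:DI}\\
periodic & type I & $G^2\log G$ & $G^2$ & $G^2$ & \ref{thm:PI}\\
no-slip & type II & $\ge e^{G^4}$ & $G^4$ & $G^6$ & \ref{thm:DII}\\
periodic & type II & $G^3$ & $G^2$ & $G^2$ & \ref{thm:PII}\\
no-slip & volume elements & $G^6$ & $G^4$ & $G^2$ & \ref{thm:DV}\\
periodic & modes, volume elements & $G^2\log G$ & $G^2$ & $G^{6/5}\log^{4/5}G$ & \ref{thm:PV}
\end{tabular}
\end{center}

One might hope that one component does as well as two at the same nudging strength. Theorem \ref{thm:sharp} disproves this. In the periodic case, if $\mu/(\nu\lambda_1)$ is below a fixed multiple of $G^2$, the algorithm can stay forever at a wrong stationary state, even if $u_2$ is known at every point. Thus \emph{the periodic nudging threshold is exactly of order $G^2$}. The last two rows show that this does not force the number of observations to be as large as $\mu$. They use the fact that orthogonal projections need no upper bound on $\mu$, which has been exploited for fully observed systems in \cite{RZ,DLR}.

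The periodic results rest on an $L^p$ bound for the vorticity that is uniform in time and linear in $G$. The no-slip results rest on the observation that damping one component, together with viscosity, damps the whole error at a rate of order $\sqrt\mu$. For type II data with no-slip conditions we also use a Lyapunov function of the form $\norm{u-U}_{L^2}^2\norm{\nabla(u-U)}_{L^2}^{2\delta}$ with small $\delta$. The exponential bound on the enstrophy then enters only through its logarithm.

Two questions remain open. We do not know whether the no-slip exponents are optimal. In the periodic case, our results locate the best exponent for the number of observed Fourier modes only between $2/3$ and $6/5$.

Section \ref{pre} contains the functional setting and the basic inequalities. Sections \ref{secI} and \ref{secII} treat observations of type I and type II. Section \ref{secsharp} proves optimality, and Section \ref{secproj} treats volume elements and Fourier modes. The vorticity bound is proved in Appendix \ref{app}.

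\section{Preliminaries}\label{pre}

We use the standard setting of \cite{CF,FMRT}. In the no-slip case $\Om$ is a bounded connected $C^2$ domain, and $d$ is the length of its projection on the $x$-axis. In the periodic case $\Om=[0,L]^2$ and all velocities have zero mean. The spaces $H$ and $V$ are the usual solenoidal subspaces of $L^2$ and $H^1$, $P_\sigma$ is the orthogonal projection onto $H$, and $A=-P_\sigma\Delta$ has domain $\mathcal D(A)=V\cap H^2$. We put
\[
B(u,v)=P_\sigma(u\cdot\nabla)v,\qquad b(u,v,w)=\int_\Om (u\cdot\nabla)v\cdot w,\qquad \nabla^\perp=(-\pp_y,\pp_x).
\]
We write $\norm{\cdot}_p$ for the $L^p$ norm and $\norm{\cdot}=\norm{\cdot}_2$. We take $f\in H$, and read \eqref{NSE} and \eqref{DA} after applying $P_\sigma$. A strong solution belongs to $C([0,T];V)\cap L^2(0,T;\mathcal D(A))$ and has a time derivative in $L^2(0,T;H)$, for every $T>0$.

Throughout, \emph{$u$ is a solution of \eqref{NSE} in the global attractor}, and $G\ge1$. If the Grashof number is less than one, the convergence theorems hold with $G$ replaced by $1$. The letters $C,c$ denote positive constants. They are absolute in the periodic case and depend only on the shape of $\Om$ in the no-slip case.

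Theorems are stated in physical units. \emph{In the rest of this section and in all proofs we rescale so that $\nu=\lambda_1=1$.} This replaces $\mu$ by $\mu/(\nu\lambda_1)$ and $h$ by $\lambda_1^{1/2}h$. It gives $\norm f=G$, and $L=2\pi$ in the periodic case.

For $w\in V$ we have $\norm w\le\norm{\nabla w}$ and Ladyzhenskaya's inequality $\norm w_4^2\le c_L\norm w\norm{\nabla w}$. Hence
\begin{equation}\label{lady}
\abs{b(w,u,w)}\le c_L\norm{\nabla u}\norm w\norm{\nabla w}.
\end{equation}
For nonzero $w\in\mathcal D(A)$ we have $\norm w_{H^2}\le C\norm{Aw}$ and the Brezis--Gallouet inequality \cite{BG}
\begin{equation}\label{BG}
\norm w_\infty^2\le C\norm{\nabla w}^2\Big(1+\log\frac{\norm{Aw}^2}{\norm{\nabla w}^2}\Big).
\end{equation}

The first lemma shows that, in a bounded domain, one component controls the whole field.

\begin{lemma}\label{lem:coerc}
In the no-slip case, every $w\in V$ satisfies $\norm w^2\le d\norm{w_2}\norm{\nabla w}$. Consequently, for every $\mu>0$,
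\begin{equation}\label{coerc}
\norm{\nabla w}^2+\mu\norm{w_2}^2\ge\frac{2\sqrt\mu}{d}\norm w^2 .
\end{equation}
\end{lemma}

\begin{proof}
Extend $w$ by zero and put $\psi(x,y)=\int_{-\infty}^xw_2(s,y)\,ds$. Since $\nabla\cdot w=0$, the integral $\int_{\mathbb R}w_2(s,y)\,ds$ does not depend on $y$, so it vanishes. Therefore $\psi\in H^2(\mathbb R^2)$ is supported in the smallest rectangle with sides parallel to the axes that contains $\Om$, and $w=\nabla^\perp\psi$. Poincar\'e's inequality in $x$ gives $\norm\psi\le d\norm{w_2}$, and
\begin{equation}\label{psi}
\norm w^2=-(\psi,\Delta\psi)\le\norm\psi\norm{\Delta\psi}=\norm\psi\norm{\nabla w}.\qedhere
\end{equation}
\end{proof}

The lemma fails on the torus, where the shear flows $(w_1(y),0)$ are invisible. There we use the following estimate. The integration by parts in its proof is taken from \cite{FLT}.

\begin{lemma}\label{lem:tri}
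In the periodic case, for $w\in V$ and $u\in\mathcal D(A)$,
\[
\abs{b(w,u,w)}\le C\norm{\nabla u}_4\norm{w_2}\norm{\nabla w}.
\]
\end{lemma}

\begin{proof}
We have
\[
b(w,u,w)=\int w_1^2\pp_xu_1+\int w_2\,(w_1\pp_yu_1+w_1\pp_xu_2+w_2\pp_yu_2).
\]
Since $\pp_xw_1=-\pp_yw_2$,
\[
\int w_1^2\pp_xu_1=2\int u_1w_1\pp_yw_2=-2\int w_2\,(w_1\pp_yu_1+u_1\pp_yw_1).
\]
Now apply H\"older's inequality, $\norm w_4\le C\norm{\nabla w}$ and $\norm u_\infty\le C\norm{\nabla u}_4$.
\end{proof}

The third lemma is a substitute for the periodic identity $b(w,w,Aw)=0$. It uses the fact that the Stokes pressure is harmonic; compare \cite{LLP}.

\begin{lemma}\label{lem:hardy}
In the no-slip case, $\abs{b(w,w,Aw)}\le C\norm{\nabla w}^2\norm{Aw}$ for all $w\in\mathcal D(A)$.
\end{lemma}

\begin{proof}
Write $Aw=-\Delta w+\nabla q$. Then $q$ is harmonic and $\norm{\nabla q}\le C\norm{Aw}$. With $\xi=\curl w$ we have $\Delta w=\nabla^\perp\xi$ and $(w\cdot\nabla)w=\frac12\nabla\abs w^2+\xi\,(-w_2,w_1)$. As $w$ vanishes on $\pp\Om$ and $\Delta w$ is divergence free,
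\[
b(w,w,\Delta w)=\tfrac12\int\nabla\abs w^2\cdot\Delta w+\tfrac12\int w\cdot\nabla(\xi^2)=0 .
\]
Let $\varrho$ be the distance to $\pp\Om$. The interior estimate for harmonic functions gives $\abs{\nabla^2q}\le C\varrho^{-2}\norm{\nabla q}$. For $v\in C_c^\infty(\Om)^2$, Hardy's inequality therefore yields
\[
\abs{b(w,v,\nabla q)}=\Big|\sum_{i,j}\int w_jv_i\,\pp_i\pp_jq\Big|\le C\norm{\nabla q}\norm{w/\varrho}\norm{v/\varrho}\le C\norm{Aw}\norm{\nabla w}\norm{\nabla v}.
\]
Since $w\in L^\infty$, we may let $v\to w$ in $H_0^1$.
\end{proof}

We next collect the bounds on the reference solution. All but the last are classical \cite{CF,FMRT}. Estimate \eqref{Lp} is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:bounds}
For all $s\le t$,
\begin{equation}\label{energy}
\norm{u(t)}\le G,\qquad\int_s^t\norm{\nabla u}^2\le G^2(1+t-s).
\end{equation}
In the no-slip case,
\begin{equation}\label{expbound}
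\log\big(1+\norm{\nabla u(t)}^2\big)\le CG^4 .
\end{equation}
In the periodic case,
\begin{equation}\label{enstrophy}
\norm{\nabla u(t)}\le G,\qquad\int_s^t\norm{Au}^2\le G^2(1+t-s),
\end{equation}
and
\begin{equation}\label{Lp}
\norm{\nabla u(t)}_p\le Cp^2G\qquad(2\le p<\infty).
\end{equation}
\end{proposition}

Finally we fix notation for the error. Put
\begin{gather*}
w=u-U,\qquad r=w_2-I_hw_2,\\
Y=\norm w^2,\qquad Z=\norm{\nabla w}^2,\qquad W=\norm{Aw}^2,\qquad D=Z+\mu\norm{w_2}^2 .
\end{gather*}
Thus $Y\le Z\le W$. Subtracting \eqref{DA} from \eqref{NSE} gives
\begin{equation}\label{err}
\frac{dw}{dt}+Aw+B(u,w)+B(w,u)-B(w,w)=-\mu P_\sigma(I_hw_2\,\e_2),
\end{equation}
and testing with $w$ gives
\begin{equation}\label{errL2}
Y'+2Z+2\mu(I_hw_2,w_2)=-2b(w,u,w).
\end{equation}
Since $2(I_hw_2,w_2)\ge\norm{w_2}^2-\norm r^2$, it follows that
\begin{equation}\label{errL2b}
Y'+2Z+\mu\norm{w_2}^2\le2\abs{b(w,u,w)}+\mu\norm r^2 .
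\end{equation}

\section{Convergence for observations of type I}\label{secI}

If $I_h$ satisfies \eqref{typeI}, $\mu c_0^2h^2\le\nu$ and $U_0\in V$, then \eqref{DA} has a unique global strong solution under either boundary condition \cite[Theorem 3.1]{FLT}. In this situation $\mu\norm r^2\le Z$, so \eqref{errL2b} becomes
\begin{equation}\label{errI}
Y'+D\le2\abs{b(w,u,w)}.
\end{equation}

\begin{theorem}\label{thm:DI}
Consider no-slip boundary conditions. Let $I_h$ be of type I and let $U_0\in V$. If
\[
\mu\ge16c_L^4(\lambda_1d^2)\,\nu\lambda_1G^4\qquad\text{and}\qquad\mu c_0^2h^2\le\nu,
\]
then for all $t\ge0$,
\[
\norm{u(t)-U(t)}^2\le\norm{u(0)-U_0}^2\exp\Big(2c_L^2G^2-\frac{\sqrt{\mu\nu}}{2d}\,t\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{lady}, $2\abs{b(w,u,w)}\le\frac12Z+2c_L^2\norm{\nabla u}^2Y$. Combining this with \eqref{errI} and \eqref{coerc} gives
\[
Y'\le\big(2c_L^2\norm{\nabla u}^2-\sqrt\mu/d\big)Y .
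\]
By \eqref{energy}, $Y(t)\le Y(0)\exp\big(2c_L^2G^2(1+t)-\sqrt\mu\,t/d\big)$. The hypothesis on $\mu$ says that $2c_L^2G^2\le\sqrt\mu/(2d)$.
\end{proof}

\begin{theorem}\label{thm:PI}
Consider periodic boundary conditions. Let $I_h$ be of type I and let $U_0\in V$. There is an absolute constant $C$ such that, if
\[
\mu\ge C\nu\lambda_1G^2\qquad\text{and}\qquad\mu c_0^2h^2\le\nu,
\]
then $\norm{u(t)-U(t)}^2\le\norm{u(0)-U_0}^2e^{-\nu\lambda_1t/2}$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:tri} and \eqref{Lp} with $p=4$ give $2\abs{b(w,u,w)}\le\frac12Z+CG^2\norm{w_2}^2$. If $\mu\ge CG^2$, then \eqref{errI} yields $Y'+\frac12Z\le0$, and $Z\ge Y$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{FLT}, the proofs of Theorems 3.2 and 4.3 pass from a positive time average of a function $\beta(t)$ to a positive time average of $\min\{\nu\lambda_1/4,\beta(t)\}$. This step needs further justification when $\beta$ changes sign. We do not use those theorems. The difficulty does not arise above, because \eqref{coerc} damps both components and \eqref{Lp} holds at every time.
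\end{remark}

\section{Convergence for observations of type II}\label{secII}

\subsection{No-slip boundary conditions}

Here global existence is part of the problem, and, as in \cite[Theorem 4.1]{FLT}, we restrict the size of $U_0$. The natural choice $U_0=0$ is always allowed. The proof divides the enstrophy inequality by the enstrophy, a device that goes back to \cite{FGT}; see also \cite{KV}.

\begin{theorem}\label{thm:DII}
Consider no-slip boundary conditions and let $I_h$ be of type II. There are constants $C_0,c_*>0$, depending only on the shape of $\Om$, with the following property. Suppose that
\[
\mu\ge C_0\nu\lambda_1G^4,\qquad\mu c_0^2h^2\le c_*\nu\Big(\frac{\nu\lambda_1}{\mu}\Big)^{1/2},
\]
and that $U_0\in V$ satisfies
\[
\frac{\norm{U_0}^2}{\nu^2}\le\frac\mu{\nu\lambda_1},\qquad\log\Big(1+\frac{\norm{\nabla U_0}^2}{\nu^2\lambda_1}\Big)\le\frac{\mu}{\nu\lambda_1}.
\]
Then \eqref{DA} has a unique global strong solution, and $\norm{\nabla u(t)-\nabla U(t)}\to0$ exponentially as $t\to\infty$.
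\end{theorem}

For $\mu=C_0\nu\lambda_1G^4$, the condition on $h$ reads $h^{-2}\ge Cc_0^2\lambda_1G^6$.

\begin{proof}
Put $\eps=\mu c_0^2h^2$, so that $\mu\eps^2\le c_*^2$. We take $C_0\ge1$, so $\mu\ge G^4\ge1$ and $\eps\le c_*$. We take $c_*\le1/16$ and decrease it finitely many times. The constants $C,C_1,\dots,C_6$ do not depend on $C_0$ or $c_*$. By \eqref{typeII}, the interpolation error and the feedback $g=\mu I_hw_2$ satisfy
\begin{equation}\label{rg}
\mu\norm r\le(\mu\eps Z)^{1/2}+C\eps W^{1/2},\qquad\norm g^2\le C\big(\mu^2\norm{w_2}^2+\mu Z+\eps^2W\big).
\end{equation}

\emph{Step 1: global existence and an algebraic bound on $\norm U$.} In this step the equation for $U$ is tested only with $U$ and $AU$. We may therefore work with its Galerkin approximations, which we still call $U$. Put
\[
X=\mu+\norm{\nabla u}^2+\norm{\nabla U}^2,\qquad R=\norm{Au}^2+\norm{AU}^2,\qquad\Phi=\mu G^2+\norm{\nabla u}^2 .
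\]
Then $Z\le2X$ and $W\le2R$. Test \eqref{NSE} with $Au$ and \eqref{DA} with $AU$, and add. Lemma \ref{lem:hardy} gives
\[
\tfrac12X'+R\le C\big(X+G+\norm g\big)R^{1/2}.
\]
Using \eqref{rg}, $G\le\mu\le X$ and the smallness of $\eps$, we get $X'+R\le C(X^2+\mu^2\norm{w_2}^2)$. Dividing by $X\ge\mu$, we find, with some $C_1\ge1$,
\begin{equation}\label{logX}
(\log X)'+\frac RX\le C_1\big(X+\mu\norm{w_2}^2\big).
\end{equation}

Next test \eqref{DA} with $U$. Since $2(w_2,U_2)\le G^2-\norm{U_2}^2$,
\[
\frac d{dt}\norm U^2+2\norm{\nabla U}^2+\mu\norm{U_2}^2\le2G\norm U+\mu G^2+2\mu\norm r\norm{U_2}.
\]
Here $2G\norm U\le2G^2+\frac12\norm{\nabla U}^2$. By \eqref{rg},
\[
2\mu\norm r\norm{U_2}\le\frac\mu2\norm{U_2}^2+4\eps X+\frac14X+C_2\eps^2\norm U^2\frac RX .
\]
As $4\eps\le\frac14$, we obtain
\begin{equation}\label{UL2}
\frac d{dt}\norm U^2+\norm{\nabla U}^2+\frac\mu2\norm{U_2}^2\le C\Phi+C_2\eps^2\norm U^2\frac RX .
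\end{equation}

Let $\theta=1/(8C_1)$ and $\Psi=\norm U^2+\theta\log X$. Consider an interval $[0,T]$ on which
\begin{equation}\label{boot}
C_2\eps^2\norm U^2\le\theta .
\end{equation}
Add $\theta$ times \eqref{logX} to \eqref{UL2}, and use $\norm{w_2}^2\le2G^2+2\norm{U_2}^2$. This gives
\[
\Psi'+\tfrac14\big(\norm{\nabla U}^2+\mu\norm{U_2}^2\big)\le C\Phi .
\]
By \eqref{coerc} and the inequality $\sqrt\mu\log X\le2\sqrt{\mu X}\le2X$, we have
\[
\sqrt\mu\,\Psi\le C\big(\norm{\nabla U}^2+\mu\norm{U_2}^2+\Phi\big).
\]
Hence $\Psi'+c\sqrt\mu\,\Psi\le C\Phi$. The hypotheses on $U_0$ and \eqref{expbound} give $\Psi(0)\le C\mu$. Gronwall's inequality and \eqref{energy}, applied on unit time intervals, now yield
\begin{equation}\label{Psi}
\Psi(t)\le\Psi(0)+C\sqrt\mu\,G^2+CG^2\le C_3\mu\qquad(0\le t\le T),
\end{equation}
with $C_3\ge1$. Choose $c_*$ so that $C_2C_3c_*^2<\theta$. Then \eqref{boot} holds strictly at $t=0$, and also whenever \eqref{Psi} holds. By continuity, \eqref{Psi} holds for all $t\ge0$.

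Thus $X$ is bounded uniformly in time, and \eqref{logX} bounds $\int_0^TR$ for every $T$. The usual compactness argument \cite{CF} produces a global strong solution with the same bounds. Uniqueness follows from the usual estimate in $V$ for the difference of two solutions, since the term $\eps^2W$ in \eqref{rg} is absorbed by the dissipation. In particular,
\begin{equation}\label{Ybound}
Y(t)\le C\mu\quad\text{for all }t\ge0,\qquad\sup_{t\ge0}Z(t)<\infty .
\end{equation}

\emph{Step 2: decay in $L^2$.} If $w$ vanishes at some time, it vanishes afterwards by uniqueness. So assume that $Y>0$ at all times. By \eqref{lady} and \eqref{rg},
\begin{align*}
2\abs{b(w,u,w)}&\le\tfrac12Z+C\norm{\nabla u}^2Y,\\
2\mu\norm r\norm{w_2}&\le\mu\norm{w_2}^2+\eps Z+\tfrac14Z+C_4\eps^2\,YW/Z .
\end{align*}
Inserting these in \eqref{errL2} and dividing by $Y$ gives
\begin{equation}\label{logY}
(\log Y)'+\frac DY\le C\norm{\nabla u}^2+C_4\eps^2\frac WZ .
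\end{equation}

Now test \eqref{err} with $Aw$. Ladyzhenskaya's inequality, \eqref{energy}, Lemma \ref{lem:hardy} and \eqref{rg} give
\begin{align*}
\abs{b(u,w,Aw)}&\le C\norm u_4Z^{1/4}W^{3/4}\le\tfrac1{16}W+CG^2\norm{\nabla u}^2Z,\\
\abs{b(w,w,Aw)}&\le\tfrac1{16}W+CZ^2,\\
\norm gW^{1/2}&\le\tfrac14W+C\big(\mu^2\norm{w_2}^2+\mu Z\big).
\end{align*}
For the remaining term we use \eqref{BG}, the elementary inequality $\gamma\log s\le\frac1{16}s+\gamma\log(1+16\gamma)$ for $s\ge1$ and $\gamma\ge0$, and \eqref{expbound}:
\[
\abs{b(w,u,Aw)}\le\tfrac1{16}W+C\norm{\nabla u}^2Z\Big(1+\log\frac WZ\Big)\le\tfrac18W+CG^4\norm{\nabla u}^2Z .
\]
Since $G^4\le\mu$, these four bounds give
\begin{equation}\label{Zineq}
Z'+W\le C\big(\mu\norm{\nabla u}^2+Z+\mu\big)Z+C\mu^2\norm{w_2}^2 .
\end{equation}
By \eqref{Ybound} and $Y\le Z$, each of $Z$, $\mu$ and $\mu^2\norm{w_2}^2/Z$ is at most $C\mu D/Y$. Hence
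\begin{equation}\label{logZ}
(\log Z)'+\frac WZ\le C_5\,\mu\Big(\norm{\nabla u}^2+\frac DY\Big).
\end{equation}

Let $\delta=1/(2C_5\mu)$, and decrease $c_*$ so that $2C_4C_5c_*^2\le1$. Then $C_4\eps^2\le\delta$. Adding $\delta$ times \eqref{logZ} to \eqref{logY}, and using \eqref{coerc}, we obtain
\[
\big(\log(YZ^\delta)\big)'\le C_6\norm{\nabla u}^2-\frac D{2Y}\le C_6\norm{\nabla u}^2-\frac{\sqrt\mu}d .
\]
If $C_0\ge(2dC_6)^2$, then \eqref{energy} shows that $YZ^\delta$ decays exponentially. So does $Y$, because $Y^{1+\delta}\le YZ^\delta$.

\emph{Step 3: decay in $H^1$.} By \eqref{expbound} and \eqref{Ybound}, the right side of \eqref{Zineq} is at most $MZ$, where $M$ does not depend on time. Since $MZ\le M(YW)^{1/2}\le\frac12W+\frac12M^2Y$, we get $Z'+\frac12Z\le\frac12M^2Y$. Therefore $Z$ decays exponentially.
\end{proof}

\subsection{Periodic boundary conditions}

If $I_h$ satisfies \eqref{typeII}, $\mu c_0^2h^2\le\nu$ and $U_0\in V$, then the periodic problem \eqref{DA} has a unique global strong solution \cite[Theorem 4.2]{FLT}.

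\begin{theorem}\label{thm:PII}
Consider periodic boundary conditions. Let $I_h$ be of type II and let $U_0\in V$. There is an absolute constant $C$ such that, if
\[
\mu\ge C\nu\lambda_1G^2\qquad\text{and}\qquad\mu c_0^2h^2\le\nu,
\]
then $E=\norm{u-U}^2+(\nu/\mu)\norm{\nabla(u-U)}^2$ satisfies $E(t)\le E(0)e^{-\nu\lambda_1t/2}$ for all $t\ge0$.
\end{theorem}

\begin{proof}
By \eqref{errL2b}, Lemma \ref{lem:tri} and \eqref{Lp},
\begin{equation}\label{P1}
Y'+2Z+\mu\norm{w_2}^2\le CG\norm{w_2}Z^{1/2}+\mu\norm r^2 .
\end{equation}
The vorticities $\omega=\curl u$ and $\xi=\curl w$ satisfy
\[
\pp_t\xi-\Delta\xi+U\cdot\nabla\xi+w\cdot\nabla\omega=-\mu\,\pp_xI_hw_2 .
\]
Test this equation with $\xi$, noting that $\pp_x\xi=\Delta w_2$, $\norm\xi^2=Z$ and $\norm{\nabla\xi}^2=W$. We get
\[
Z'+2W+2\mu\norm{\nabla w_2}^2=2(\omega,w\cdot\nabla\xi)-2\mu(r,\Delta w_2).
\]
By \eqref{Lp}, $\abs{(\omega,w\cdot\nabla\xi)}\le\norm\omega_4\norm w_4W^{1/2}\le CG(ZW)^{1/2}$. Therefore
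\begin{equation}\label{P2}
Z'+W+2\mu\norm{\nabla w_2}^2\le CG(ZW)^{1/2}+\mu^2\norm r^2 .
\end{equation}
From \eqref{typeII} and $\mu c_0^2h^2\le1$ we have $2\mu\norm r^2\le\norm{\nabla w_2}^2+W/(2\mu)$. Adding $1/\mu$ times \eqref{P2} to \eqref{P1} now gives
\begin{align*}
E'+2Z+\mu\norm{w_2}^2+\frac W{2\mu}&\le CG\norm{w_2}Z^{1/2}+\frac{CG}\mu(ZW)^{1/2}\\
&\le\mu\norm{w_2}^2+\frac W{2\mu}+\frac{CG^2}\mu Z .
\end{align*}
If $\mu\ge\max\{1,CG^2\}$, then $E'+Z\le0$ and $E\le2Z$. The claim follows.
\end{proof}

\section{Optimality of the periodic condition}\label{secsharp}

The projection onto the Fourier modes $\abs k\le1/h$ is of both type I and type II. The next theorem therefore shows that $G^2$ cannot be replaced by $o(G^2)$ in Theorem \ref{thm:PI} or Theorem \ref{thm:PII}. The construction adapts the continued fraction analysis of Kolmogorov flow by Meshalkin and Sinai \cite{MS} and Yudovich \cite{Yu}. The point is that the long wave which destabilizes this flow can be taken to be a shear that the feedback does not see.

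\begin{theorem}\label{thm:sharp}
Consider periodic boundary conditions. Let $I_h$ be the projection onto the Fourier modes $\abs k\le1/h$, for any $h>0$, or the identity. Let $\mu\ge0$ and
\[
G\ge80\Big(1+\frac\mu{\nu\lambda_1}\Big)^{1/2}.
\]
Then there are a smooth force $f$ with Grashof number $G$, a stationary solution $u$ of \eqref{NSE}, and a stationary solution $U\ne u$ of \eqref{DA}.
\end{theorem}

\begin{proof}
Let $a=(0,2\tau\sin2x)$ with $\tau>0$, so that $B(a,a)=0$. We first find $\tau$ and a smooth nonzero $v=\nabla^\perp\psi$ such that
\begin{equation}\label{neutral}
Av+B(a,v)+B(v,a)+\mu P_\sigma(I_hv_2\,\e_2)=0 .
\end{equation}
Taking the curl shows that \eqref{neutral} is equivalent to
\begin{equation}\label{OS}
\Delta^2\psi-\mu\,\pp_xI_h\pp_x\psi=2\tau\sin(2x)\,\pp_y(\Delta+4)\psi .
\end{equation}
We seek $\psi$ as the real part of
\[
\sum_{n\in\mathbb Z}\frac{g_n}{4n^2-3}\,e^{i(2nx+y)}.
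\]
Let $\chi_n=\chi_{-n}\in\{0,1\}$ be the symbol of $I_h$ at $(2n,1)$. Then \eqref{OS} holds if, for all $n$,
\begin{equation}\label{rec}
\beta_ng_n=\tau(g_{n+1}-g_{n-1}),\qquad\text{where}\quad\beta_n=\frac{(4n^2+1)^2+4\mu n^2\chi_n}{4n^2-3}.
\end{equation}
Note that $\beta_0=-\frac13$, that $\beta_1\le25+4\mu$, and that $\beta_n=\beta_{-n}\ge4n^2$ for $n\ge1$.

For $n\ge1$ define the continued fraction
\[
\rho_n(\tau)=\cfrac1{\beta_n/\tau+\cfrac1{\beta_{n+1}/\tau+\cdots}}\,.
\]
The map $s\mapsto1/(\beta_j/\tau+s)$ has Lipschitz constant $(\tau/\beta_j)^2$ on $[0,\infty)$, and this tends to zero as $j\to\infty$. So the fraction converges locally uniformly in $\tau>0$. It is continuous in $\tau$, and
\[
1/\rho_n=\beta_n/\tau+\rho_{n+1},\qquad0<\rho_n<\tau/\beta_n .
\]
Put $g_0=1$ and, for $n\ge1$, $g_n=-\rho_ng_{n-1}$ and $g_{-n}=(-1)^ng_n$. This sequence decays faster than any exponential and satisfies \eqref{rec} for $n\ne0$. For $n=0$, equation \eqref{rec} reads $\rho_1=1/(6\tau)$, that is,
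\[
6\tau^2=\beta_1+\tau\rho_2(\tau).
\]
Since $0<\tau\rho_2<\tau^2/16$, the left side is smaller than the right at $\tau^2=\beta_1/6$ and larger at $\tau^2=\beta_1/5$. There is a root in between, which gives a nonzero smooth solution of \eqref{neutral}. For this root,
\[
\norm{Aa}^2=128\pi^2\tau^2\le\frac{128\pi^2}5(25+4\mu)<6400(1+\mu)\le G^2 .
\]

For $s\ge0$ define
\[
u=a+sv,\qquad U=a-sv,\qquad f_s=Au+B(u,u).
\]
Then $u$ is a stationary solution of \eqref{NSE} with force $f_s$, so it lies in the global attractor. By \eqref{neutral},
\[
AU+B(U,U)=f_s-2s\big(Av+B(a,v)+B(v,a)\big)=f_s-\mu P_\sigma\big(I_h(U_2-u_2)\,\e_2\big).
\]
Thus $U$ is a stationary solution of \eqref{DA}. Finally, $\norm{f_0}=\norm{Aa}<G$. Also $(f_s,u)=\norm{\nabla u}^2\ge\norm u^2$, so $\norm{f_s}\ge\norm u\to\infty$ as $s\to\infty$. Hence $\norm{f_s}=G$ for some $s>0$, and then $U\ne u$.
\end{proof}

\begin{remark}\label{rem:lower}
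Take the example with $\mu=0$ and $G=80$, and an integer $m>1/h$. The fields $mu(mx,my)$ and $mU(mx,my)$ are distinct stationary solutions of \eqref{NSE} with the same force, whose Grashof number is $80m^3$. Neither has Fourier modes with $\abs k\le1/h$. So, whatever the value of $\mu$, a general convergence theorem for Fourier modes must require $h^{-2}\ge c\lambda_1G^{2/3}$ for large $G$.
\end{remark}

\section{Convergence for volume elements and Fourier modes}\label{secproj}

Under the condition $\mu c_0^2h^2\le\nu$, a large nudging parameter forces a fine resolution. We now remove this condition for two basic observables. The first is the Fourier projection of Section \ref{secsharp}. The second is the \emph{volume element} interpolant \cite{JT}. It is defined by a grid of squares $Q$ of side $h$, parallel to the axes, and it replaces a function by its average on each set $Q\cap\Om$. In the periodic case $L/h$ is an integer.

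Both operators are orthogonal projections in $L^2(\Om)$. The feedback is then a bounded nonnegative operator on $H$, and the classical theory \cite{CF} gives a unique global strong solution of \eqref{DA} for all $\mu$, $h$ and $U_0\in V$. Identity \eqref{errL2} becomes
\begin{equation}\label{errproj}
Y'+2D_h=-2b(w,u,w),\qquad D_h=Z+\mu\norm{I_hw_2}^2 .
\end{equation}

\begin{lemma}\label{lem:alias}
Let $I_h$ be either of the two projections on a periodic square of side $L$. Let $\psi=\sum_k\hat\psi_ke^{i(k_1x+k_2y)}$ belong to $H^2$, where $k\in(2\pi/L)\mathbb Z^2$. Then, for $\mu>0$ and $\ell\ge h$,
\[
L^2\sum_k\min\{\mu k_1^2,\ell^{-4}\}\abs{\hat\psi_k}^2\le C\big(\norm{\Delta\psi}^2+\mu\norm{I_h\pp_x\psi}^2\big),
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
The modes with $\abs k>1/h$ contribute at most $\norm{\Delta\psi}^2$, because $\ell^{-4}\le\abs k^4$ for them. This settles the Fourier case. For volume elements it remains to treat the modes in the set $\mathcal B=\{k:-\pi/h<k_1,k_2\le\pi/h\}$.

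Put $m(s)=(e^{is}-1)/(is)$, with $m(0)=1$, and write $k^j=k+2\pi j/h$ for $j\in\mathbb Z^2$. Placing the origin at a grid point, the average of $\pp_x\psi$ over the square $h(n+[0,1]^2)$, $n\in\mathbb Z^2$, equals
\[
\sum_{k\in\mathcal B}\frac{e^{ik_1h}-1}h\,s_k\,e^{ihk\cdot n},\qquad\text{where}\quad s_k=\sum_{j\in\mathbb Z^2}m(k_2h+2\pi j_2)\,\hat\psi_{k^j}.
\]
On $\mathcal B$ we have $\abs{e^{ik_1h}-1}/h\ge2\abs{k_1}/\pi$. The discrete Parseval identity therefore gives
\[
L^2\sum_{k\in\mathcal B}k_1^2\abs{s_k}^2\le C\norm{I_h\pp_x\psi}^2 .
\]
For $k\in\mathcal B$ we also have $\abs{m(k_2h)}\ge2/\pi$, while $\abs m\le1$ everywhere, and $\abs{k^j}\ge c\abs j/h$ for $j\ne0$. Since $\sum_{j\ne0}\abs j^{-4}<\infty$, the Cauchy--Schwarz inequality yields
\[
\abs{\hat\psi_k}^2\le C\abs{s_k}^2+C\Big(\sum_{j\ne0}\abs{\hat\psi_{k^j}}\Big)^2\le C\abs{s_k}^2+Ch^4\sum_{j\ne0}\abs{k^j}^4\abs{\hat\psi_{k^j}}^2 .
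\]
Multiply by $L^2\min\{\mu k_1^2,\ell^{-4}\}$ and sum over $k\in\mathcal B$.
\end{proof}

\subsection{No-slip boundary conditions}

\begin{theorem}\label{thm:DV}
Consider no-slip boundary conditions. Let $I_h$ be the volume element interpolant and let $U_0\in V$. There is a constant $C$, depending only on the shape of $\Om$, such that, if
\[
\mu\ge C\nu\lambda_1G^4\qquad\text{and}\qquad h^{-2}\ge C\lambda_1G^2,
\]
then $\norm{u(t)-U(t)}\to0$ exponentially as $t\to\infty$.
\end{theorem}

\begin{proof}
We may assume $h\le1$. Let $\psi$ be the stream function of $w$ from the proof of Lemma \ref{lem:coerc}. Choose a square made of grid cells that contains $\overline\Om$ in its interior and has side $L$ with $2d\le L\le C$. Regard $\psi$ as periodic on this square. Because $w_2$ vanishes outside $\Om$ and $\abs{Q\cap\Om}\le\abs Q$, the volume element interpolant of $\pp_x\psi=w_2$ on the square has norm at most $\norm{I_hw_2}_{L^2(\Om)}$.

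Let $\bar\psi$ be the average of $\psi$ in $x$. Since $\psi$ is supported in a vertical strip of width $d\le L/2$, the Cauchy--Schwarz inequality gives $\norm{\bar\psi}^2\le\frac12\norm\psi^2$. Thus $\norm\psi^2\le2\norm{\psi-\bar\psi}^2$. The modes of $\psi-\bar\psi$ have $\abs{k_1}\ge2\pi/L$, so Lemma \ref{lem:alias} with $\ell=h$ gives $\norm\psi^2\le C(\mu^{-1}+h^4)D_h$. By \eqref{psi},
\[
Y\le C\big(\mu^{-1/2}+h^2\big)D_h .
\]
Now \eqref{errproj} and \eqref{lady} give
\[
Y'\le c_L^2\norm{\nabla u}^2Y-D_h\le\Big(c_L^2\norm{\nabla u}^2-\frac c{\mu^{-1/2}+h^2}\Big)Y .
\]
The hypotheses make the last fraction at least $2c_L^2G^2$, and we conclude by \eqref{energy}.
\end{proof}

\subsection{Periodic boundary conditions}

\begin{theorem}\label{thm:PV}
Consider periodic boundary conditions. Let $I_h$ be the Fourier projection or the volume element interpolant, and let $U_0\in V$. There is an absolute constant $C$ such that, if
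\[
\mu\ge C\nu\lambda_1G^2\qquad\text{and}\qquad h^{-2}\ge C\lambda_1G^{6/5}(1+\log G)^{4/5},
\]
then $\norm{u(t)-U(t)}^2\le2\norm{u(0)-U_0}^2e^{-\nu\lambda_1t/2}$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Let $K\ge3$ be a large absolute constant, to be fixed at the end. The constants $C$ in this proof do not depend on $K$. Define $\ell$, $p$ and $\Gamma$ by
\[
\ell^{-5}=KG^3(1+\log G)^2,\qquad p=4+\log(1/\ell),\qquad\Gamma=p^2G .
\]
By taking the constant in the statement large, we may assume $\mu\ge KG^2$ and $h\le\ell$. We have $\ell^{-2/p}\le e^2$, and $\norm{\nabla u}_p\le C\Gamma$ by \eqref{Lp}. Also $p\le C(1+\log G)\log K$ and $\mu^{-1/4}+\ell\le2G^{-1/2}$. With $\eta=K^{-1/5}(\log K)^2$, it follows that
\begin{equation}\label{small}
G\mu^{-1/2}+\Gamma\ell\,(\mu^{-1/4}+\ell)+\Gamma\ell^5G^2\le C\eta .
\end{equation}

\emph{Step 1: splitting the error.} Write $w=\nabla^\perp\psi$. Let $\zeta$ be the part of $\psi$ with modes satisfying $\mu k_1^2>\ell^{-4}$, and put $z=\nabla^\perp\zeta$ and $v=w-z$. Write $v=\bar w(y)\e_1+v^\circ$, where $\e_1=(1,0)$ and $\bar w$ is the average of $w_1$ in $x$. Lemma \ref{lem:alias} gives
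\[
\norm{v_2}\le C\mu^{-1/2}D_h^{1/2},\qquad\norm\zeta\le C\ell^2D_h^{1/2},
\]
while $\norm{\nabla v}^2+\norm{\nabla z}^2\le D_h$. The modes of $v^\circ$ have $\abs{k_1}\ge1$, so $\norm{v^\circ}^2\le\norm{v_2}\norm{\nabla v}$. Also $\norm z^2\le\norm\zeta\norm{\nabla z}$. Hence
\[
\norm{v^\circ}\le C\mu^{-1/4}D_h^{1/2},\qquad\norm z\le C\ell D_h^{1/2}.
\]
Let $1/q=1/2-1/p$. Interpolating between $L^2$ and $L^4$ gives $\norm\varphi_q\le C\norm\varphi^{1-2/p}\norm{\nabla\varphi}^{2/p}$ for $\varphi$ of zero mean. As $\ell^{-2/p}\le e^2$, we obtain
\[
\norm z_q\le C\ell D_h^{1/2},\qquad\norm\zeta_q\le C\ell^2D_h^{1/2}.
\]

Now decompose
\[
b(w,u,w)=b(v,u,v)+\big[b(v^\circ,u,z)+b(z,u,v^\circ)+b(z,u,z)\big]+S,
\]
where $S=b(\bar w\e_1,u,z)+b(z,u,\bar w\e_1)$. By Lemma \ref{lem:tri} and \eqref{Lp}, the first term is at most $CG\mu^{-1/2}D_h$ in absolute value. The bracket is bounded by
\[
C\Gamma\norm z_q\big(\norm{v^\circ}+\norm z\big)\le C\Gamma\ell\,(\mu^{-1/4}+\ell)D_h .
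\]
By \eqref{small}, these two contributions total at most $C\eta D_h$.

\emph{Step 2: the interaction with the shear.} We have
\[
S=\int\bar w\,F\cdot z,\qquad F=(2\pp_xu_1,\ \pp_xu_2+\pp_yu_1).
\]
We estimate $S$ in two ways. H\"older's inequality gives
\begin{equation}\label{S1}
\abs S\le\norm{\bar w}\norm F_p\norm z_q\le C_1\Gamma\ell\,Y^{1/2}D_h^{1/2}.
\end{equation}
Alternatively, $S=-\int\zeta\curl(\bar wF)$. The one-dimensional Agmon inequality gives $\norm{\bar w}_\infty^2\le CY^{1/2}D_h^{1/2}$, so
\begin{equation}\label{S2}
\begin{aligned}
\abs S&\le C\norm{\pp_y\bar w}\norm F_p\norm\zeta_q+C\norm{\bar w}_\infty\norm{Au}\norm\zeta\\
&\le C\Gamma\ell^2D_h+\tfrac18D_h+C\ell^4\norm{Au}^2Y^{1/2}D_h^{1/2}.
\end{aligned}
\end{equation}
At times when $D_h^{1/2}\ge8C_1\Gamma\ell Y^{1/2}$, estimate \eqref{S1} gives $\abs S\le\frac18D_h$. At all other times we insert $D_h^{1/2}<8C_1\Gamma\ell Y^{1/2}$ in the last term of \eqref{S2}. In both cases,
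\[
\abs S\le\big(\tfrac18+C\eta\big)D_h+C\Gamma\ell^5\norm{Au}^2Y .
\]

\emph{Step 3: conclusion.} For large $K$, identity \eqref{errproj} and Steps 1 and 2 give
\[
Y'+D_h\le C\Gamma\ell^5\norm{Au}^2Y .
\]
By \eqref{small} we may fix $K$ so that also $C\Gamma\ell^5G^2\le\frac12$. Since $D_h\ge Y$, estimate \eqref{enstrophy} yields $Y(t)\le Y(0)\exp\big(-t+\frac12(1+t)\big)\le2Y(0)e^{-t/2}$.
\end{proof}

\appendix
\section{The vorticity estimate}\label{app}

We prove \eqref{Lp}. The vorticity $\omega=\curl u$ solves
\[
\pp_t\omega+u\cdot\nabla\omega-\Delta\omega=\curl f,
\]
where $f$ is only square integrable. We argue by duality, using Nash's smoothing estimate \cite{Nash}, which is insensitive to a divergence-free drift. Recall that a solution in the attractor is defined for all real times and is bounded in $\mathcal D(A)$. In particular the drift is bounded, which justifies the computations below.

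Fix $t$ and a smooth function $\phi_0$. Let $\phi$ solve
\[
\pp_s\phi=\Delta\phi+u(t-s)\cdot\nabla\phi,\qquad\phi(0)=\phi_0-\frac1{\abs\Om}\int_\Om\phi_0 .
\]
Then $\phi$ has zero mean, $\norm{\phi(s)}_1\le2\norm{\phi_0}_1$, and
\begin{equation}\label{phi}
\frac d{ds}\norm\phi^2=-2\norm{\nabla\phi}^2 .
\end{equation}
Nash's inequality $\norm\phi^2\le C\norm\phi_1\norm{\nabla\phi}$ and \eqref{phi} give $\norm{\phi(s)}\le Cs^{-1/2}\norm{\phi_0}_1$. We also have $\norm{\phi(s)}\le\norm{\phi_0}$. By the Riesz--Thorin theorem, with $1/p+1/p'=1$,
\[
\norm{\phi(s)}\le Cs^{1/p-1/2}\norm{\phi_0}_{p'},
\]
where $C$ does not depend on $p$ or $u$. The Cauchy--Schwarz inequality and \eqref{phi} then give
\[
\int_\tau^{2\tau}\norm{\nabla\phi}\,ds\le\tau^{1/2}\norm{\phi(\tau)}\le C\tau^{1/p}\norm{\phi_0}_{p'} .
\]
Summing over $\tau=2^{-j}$, $j\ge1$, we obtain $\int_0^1\norm{\nabla\phi}\,ds\le Cp\norm{\phi_0}_{p'}$.

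The equations for $\omega$ and $\phi$ imply that
\[
\frac d{ds}\big(\omega(t-s),\phi(s)\big)=\big(f,\nabla^\perp\phi(s)\big).
\]
Integrate over $0\le s\le1$. Since $\omega$ has zero mean, and $\norm{\omega(t-1)}\le G$ by \eqref{enstrophy},
\[
\abs{(\omega(t),\phi_0)}\le G\norm{\phi(1)}+G\int_0^1\norm{\nabla\phi}\,ds\le CpG\norm{\phi_0}_{p'} .
\]
Hence $\norm{\omega(t)}_p\le CpG$. The Calder\'on--Zygmund inequality $\norm{\nabla u}_p\le Cp\norm\omega_p$, valid for $2\le p<\infty$, now gives \eqref{Lp}.

\end{document}
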